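\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The sharp tail condition for MVS(P)DEs]{The Sharp Tail Condition for McKean--Vlasov SDE and SPDE with Locally Monotone Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much integrability is needed for local monotonicity to imply well-posedness of McKean--Vlasov equations. In the variational framework we prove existence and uniqueness, without a compact embedding, whenever a logarithmic integral of the tail of the monotonicity modulus diverges. For every tail with a convergent integral we construct an equation with two solutions and an equation with none. As an application we find the critical tail exponent for the mean field 2D Navier--Stokes equation with linear drag. It is well posed if the initial vorticity has an exponential moment, whereas uniqueness fails for a smooth random initial velocity whose Sobolev norms have stretched exponential moments of every order less than one.
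\end{abstract}
\maketitle

\section{Introduction}
A McKean--Vlasov equation describes one member of a large population whose members interact through their empirical measure, see \cite{Sz}. Our guiding example is a family of two-dimensional fluids, each dragged towards the average velocity:
\[
dX^i=\Big[\Delta X^i-\Pi(X^i\cdot\nabla X^i)+\frac{\kappa}{N}\sum_{j=1}^N(X^j-X^i)\Big]dt+B\,dW^i ,
\]
where $\Pi$ is the Leray projection. Its formal limit as $N\to\infty$ is
\begin{equation}\label{NS}
dX=\big[\Delta X-\Pi(X\cdot\nabla X)+\kappa(\E X-X)\big]dt+B\,dW,\qquad X(0)=\xi .
\end{equation}
Without the expectation, \eqref{NS} is a standard example of a locally monotone SPDE, and uniqueness is proved by stopping \cite{LR}. Stopping a path does not stop the law in the coefficients, so some integrability must take its place. This paper identifies that integrability.

\subsection*{Well-posedness in finite dimensions}
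Scheutzow \cite{Sch} showed that local Lipschitz continuity does not imply uniqueness. Bolley, Ca\~nizo and Carrillo \cite{BCC}, Erny \cite{Er}, and Galeati, Harang and Mayorcas \cite{GHM} recovered it from exponential moments. Hong, Hu and Liu \cite[Theorem 2.1]{HHL} treated locally monotone coefficients. If $K(R)$ is the monotonicity constant on the ball of radius $R$ and $e^{-f(R)}$ bounds the tails of the solutions, their criterion $(\mathbf{A2}'')$ asks that $f(R)-TK(R)\to\infty$. Criteria of other kinds, based on a Perron--Nagumo condition or on a drift in the range of the diffusion, appear in \cite{LL,HLS}.

Theorem \ref{th:sde} replaces the criterion of \cite{HHL} by $\int^\infty df(R)/K(R)=\infty$. It also shows, with $K$ linear, that no tail violating this condition suffices.

\subsection*{Well-posedness in infinite dimensions}
In a Gelfand triple $V\subset H\subset V^*$, \cite[Theorem 3.1]{HHL} gives existence for locally monotone coefficients when $V\subset H$ is compact. It gives uniqueness if the modulus does not depend on the state, or under a condition involving a local Wasserstein distance (on which see Remark \ref{rem:comp}). The later works \cite{HLL1,HLL2,HLY} enlarge the class of coefficients, again with a compact embedding. They obtain uniqueness from local Wasserstein conditions or from a decoupled condition, in which the coefficient of $\|u-v\|_H^2$ depends only on the laws. Chen and Liu \cite{CL} study Navier--Stokes equations with Lipschitz dependence on the law, and work without uniqueness.

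One would like local monotonicity alone to give existence and uniqueness, as it does in the absence of the law. We show that both conclusions are false, and we find the missing hypothesis. If $\rho$ is the modulus and $G(r)$ bounds $\E\int_0^T(\rho(X(t))-r)_+dt$, it is
\begin{equation}\label{logint}
\int_1^\infty\frac{\log G(r)}{r^2}\,dr=-\infty .
\end{equation}
Under \eqref{logint}, Theorem \ref{th:spde} gives existence and uniqueness with no compactness. For each tail violating \eqref{logint}, Theorem \ref{th:sharp} gives an equation with two solutions and an equation with no solution. The positive results use the iteration in distributions of Wang \cite{Wa} and Yudovich's idea of adapting a truncation level to the size of the error \cite{Yu}, which is also used in \cite{BCC,Er}. The example without a solution adapts a device of Yorke \cite{Yo} for continuous ODEs in Hilbert space.

\subsection*{Mean field Navier--Stokes equations}
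The obstruction is present in \eqref{NS} itself. By Theorem \ref{th:ns}, this equation is well posed on the torus if $\E\int e^{\delta|\curl\xi|}dx<\infty$ for some $\delta>0$. For $\kappa>0$ and $B=0$ it has infinitely many solutions starting from a smooth $\xi$ with
\[
\E\exp\big(\|\xi\|_{H^s}^{\gamma}\big)<\infty\qquad\text{for all }s\ge0,\ 0<\gamma<1 .
\]
The critical exponent is therefore $\gamma=1$. The endpoint uses the fact that \eqref{logint} is weaker than an exponential moment of $\rho$.

In the counterexample, rare Kolmogorov flows of decreasing frequency amplify the mean one after another. The linear analysis rests on the three-term structure of Meshalkin and Sinai \cite{MS} and on Arnold's quadratic form \cite{Ar}. The passage to the nonlinear equation is in the spirit of \cite{Gr}. For deterministic Navier--Stokes equations with singular data or forces, non-uniqueness has been derived from instability in \cite{ABC} and from a frequency cascade in \cite{CP}. Here every realization of $\xi$ is smooth, and non-uniqueness is caused by the expectation alone.

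Section \ref{s2} deals with SDEs, Section \ref{s3} with SPDEs and Section \ref{s4} with \eqref{NS}. An Osgood-type lemma is proved in the Appendix. The letters $C,c$ denote positive constants whose values may vary.

\section{Well-posedness of McKean--Vlasov SDEs}\label{s2}
We write $\cL_X$ for the law of $X$, $\mathcal P_\theta$ for the probability measures with finite $\theta$-th moment, and $\W$ for the quadratic Wasserstein distance.

\subsection{Main results}
On $[0,T]$ consider, with measurable coefficients,
\begin{equation}\label{sde}
dX(t)=b(t,X(t),\cL_{X(t)})dt+\sigma(t,X(t),\cL_{X(t)})dW(t),\qquad X(0)=\xi\in\R^d .
\end{equation}
Let $\theta\ge2$, let $K:[1,\infty)\to[1,\infty)$ be nondecreasing, and assume the following for $\mu,\nu\in\mathcal P_\theta$.
\begin{enumerate}
\item[$(\mathbf{A1})$] (Continuity) $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are continuous on $\R^d\times\mathcal P_2$.
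\item[$(\mathbf{A2})$] (Local monotonicity) For $|x|,|y|\le R$,
\begin{multline*}
2\langle b(t,x,\mu)-b(t,y,\nu),x-y\rangle+\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|^2\\
\le\big(K(R)+C\mu(|\cdot|^\theta)+C\nu(|\cdot|^\theta)\big)\big(|x-y|^2+\W(\mu,\nu)^2\big).
\end{multline*}
\item[$(\mathbf{A3})$] (Coercivity) $\langle b(t,x,\mu),x\rangle\le C(1+|x|^2+\mu(|\cdot|^2))$.
\item[$(\mathbf{A4})$] (Growth) $|b(t,x,\mu)|^2\le C(1+|x|^\theta+\mu(|\cdot|^\theta))$ and $\|\sigma(t,x,\mu)\|^2\le C(1+|x|^2+\mu(|\cdot|^2))$.
\end{enumerate}
For $\xi\in L^p$ with $p>\theta$, \cite[Theorem 2.1]{HHL} provides a strong solution with $\E\sup_t|X(t)|^p<\infty$. Given a nondecreasing right-continuous $f:[1,\infty)\to[0,\infty)$, we consider solutions such that
\begin{equation}\label{class}
\E\sup_{t\le T}|X(t)|^p<\infty,\qquad \sup_{t\le T}\PP(|X(t)|>R)\le Ce^{-f(R)}\quad(R\ge1).
\end{equation}

\begin{theorem}\label{th:sde}
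(i) Assume $(\mathbf{A1})$--$(\mathbf{A4})$, $p>\theta$ and $\int_{(1,\infty)}df(R)/K(R)=\infty$. Then pathwise uniqueness and uniqueness in law hold for \eqref{sde} in the class \eqref{class}.

(ii) Suppose that $\int_{(1,\infty)}df(R)/R<\infty$. Then there is an equation on $\R^2$ satisfying $(\mathbf{A1})$--$(\mathbf{A4})$ with $K(R)=CR$ and $\sigma=0$ that has two solutions with the same initial value and different laws. Both satisfy \eqref{class} for every $p$.
\end{theorem}

\begin{remark}
If $f-TK\to\infty$, then the integral in (i) diverges because $\int^\infty df/f$ does. So (i) contains the criterion $(\mathbf{A2}'')$ of \cite{HHL} for time-independent moduli. It also allows $f=o(K)$, for instance $K(R)=R^a$ and $f(R)\sim R^a/\log R$.
\end{remark}

\subsection{Pathwise uniqueness}
\begin{proof}[Proof of Theorem \ref{th:sde}(i)]
Let $X,Y$ be two solutions and put $D(t)=\sup_{s\le t}\E|X(s)-Y(s)|^2$. Apply It\^o's formula to $|X-Y|^2$. Where $|X|\vee|Y|\le R$, we bound the drift by $(\mathbf{A2})$. Elsewhere $(\mathbf{A4})$ bounds it by $C(1+|X|+|Y|)^{1+\theta/2}$. Since $1+\theta/2<p$, H\"older's inequality gives $c>0$ such that
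\[
D(t)\le D(s)+2(K(R)+C)(t-s)D(t)+Ce^{-cf(R)},\qquad s\le t .
\]
Hence $D(t)\le2D(s)+Ce^{-cf(R)}$ whenever $4(K(R)+C)(t-s)\le1$.

Let $R(y)=\min\{R\ge1:f(R)\ge y\}$ and $R_n=R(c^{-1}n\log4)$. The hypothesis says that $\int^\infty dy/K(R(y))=\infty$, so $\sum_n1/K(R_n)=\infty$. Lemma \ref{osgood} gives $D=0$.

Given a solution on another stochastic basis, freeze its marginal laws in the coefficients and solve the resulting SDE on the first basis, using \cite[Theorem 3.1.1]{LR}. By the Yamada--Watanabe theorem the new process has the same law as the given solution. It therefore solves \eqref{sde} in the class \eqref{class}, and equals $X$.
\end{proof}

\subsection{Failure of uniqueness}\label{ss:ex}
Let $F\ge0$ be nondecreasing with $\int_1^\infty F(r)r^{-2}dr<\infty$. For $j\ge1$ put
\[
p_j=c_0\exp\big(-F(2^{j+2})-2^{j/2}\big),\qquad h_j=2^{-j}+2^{1-j}\log\frac{2^j}{p_{j+1}},\qquad t_j=\sum_{i\ge j}h_i .
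\]
The assumption on $F$ gives $\sum h_j<\infty$, so $t_j\downarrow0$. Let $\zeta$ equal $2^j$ with probability $p_j$, and $0$ otherwise. For small $c_0$ this is possible, $\zeta$ has all moments, and
\begin{equation}\label{zeta}
\PP(4\zeta>r)\le e^{-F(r)},\qquad T\,\E(4\zeta-r)_+\le e^{-F(r)}\qquad(r\ge1).
\end{equation}
On $\R$ or on $\ell^2$, ordered coordinatewise, define $g(y)=(1-|y|)_+\,y$. This map is bounded and $2$-Lipschitz.

\begin{lemma}\label{amp}
Let $z\ge0$ and $\dot y=zg(y)+\phi$, $y(0)=0$, with $\phi\ge0$ integrable. Then $y$ is nonnegative and nondecreasing, and $|y(t)|\le1+\int_0^t|\phi|$. If $z=2^j$ and $\phi\ge\phi_0\ge0$ on $[s,s+h_j]$, where $|\phi_0|\ge p_{j+1}/2$, then $|y(t)|\ge1/2$ for $t\ge s+h_j$.
\end{lemma}
\begin{proof}
With $a=z(1-|y|)_+\ge0$ we have
\begin{equation}\label{voc}
y(t)=e^{\int_s^ta}\,y(s)+\int_s^te^{\int_u^ta}\phi(u)\,du .
\end{equation}
This gives positivity and monotonicity. The upper bound holds because $a=0$ when $|y|\ge1$. For the last claim, \eqref{voc} gives $|y(s+2^{-j})|\ge2^{-j-1}p_{j+1}$, and $a\ge2^{j-1}$ as long as $|y|\le1/2$. The rest of the time $h_j$ suffices to multiply $|y|$ by $2^j/p_{j+1}$ at this rate.
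\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sde}(ii)]
Take $F=f$, which is allowed by Fubini's theorem. For $X=(Z,Y)\in\R^2$ consider
\begin{equation}\label{ex1}
\dot Z=0,\qquad \dot Y=Zg(Y)+\E Y,\qquad X(0)=(\zeta,0).
\end{equation}
The drift has linear growth. For $u=(z,y)$ and $v=(z',y')$ it satisfies
\begin{equation}\label{exmon}
2\langle b(u,\mu)-b(v,\nu),u-v\rangle\le(C+4|z'|)|u-v|^2+\W(\mu,\nu)^2 .
\end{equation}
One solution is $Y=0$. To find another, let $Y^m$ solve $\dot Y=\zeta g(Y)+m(t)$, $Y(0)=0$, for bounded $m\ge0$, and put $\Psi m=\E Y^m$. By scalar comparison $\Psi$ preserves order, and $\Psi m(t)\le1+\int_0^tm$.

Let $m_0(t)=\max\{p_j/2:t_j\le t\}$ for $t>0$. Lemma \ref{amp}, applied on $[t_{j+1},t_j]$, gives $\Psi m_0(t)\ge p_j/2$ for $t\ge t_j$. Thus $\Psi m_0\ge m_0$. The iterates $\Psi^nm_0$ increase and are bounded by $e^t$, so they converge to a fixed point $m\ge m_0>0$. Then $(\zeta,Y^m)$ is a second solution. Since $Y^m\le e^T$, \eqref{class} follows from \eqref{zeta}.
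\end{proof}

\section{Well-posedness of McKean--Vlasov SPDEs}\label{s3}
Let $V\subset H\subset V^*$ be a Gelfand triple, with $V$ reflexive and $H$ separable. The embedding is not assumed to be compact. Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$.

\subsection{Main results}
For measurable coefficients $A$ and $B$, with values in $V^*$ and $L_2(U,H)$, consider
\begin{equation}\label{spde}
dX(t)=A(t,X(t),\cL_{X(t)})dt+B(t,X(t),\cL_{X(t)})dW(t),\qquad X(0)=\xi .
\end{equation}
Fix $\alpha>1$, $\beta\ge0$, $\theta\ge2$, $\delta>0$, and write $[\mu]=1+\mu(\|\cdot\|_H^\theta)$. We assume the following for $u,v,w\in V$ and $\mu,\nu\in\mathcal P_\theta(H)$.
\begin{enumerate}
\item[$(\mathbf{H1})$] (Hemicontinuity) $s\mapsto\langle A(t,u+sv,\mu),w\rangle$ is continuous.
\item[$(\mathbf{H2})$] (Local monotonicity) There are measurable $\rho,\eta\ge0$ with $\rho(v)+\eta(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\beta)$ such that
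\begin{multline*}
2\langle A(t,u,\mu)-A(t,v,\nu),u-v\rangle+\|B(t,u,\mu)-B(t,v,\nu)\|_{L_2}^2\\
\le\big(\rho(v)+C[\mu]+C[\nu]\big)\|u-v\|_H^2+\big(\eta(u)+\eta(v)+C[\mu]+C[\nu]\big)\W(\mu,\nu)^2 .
\end{multline*}
\item[$(\mathbf{H3})$] (Coercivity) $2\langle A(t,u,\mu),u\rangle+\delta\|u\|_V^\alpha\le C(1+\|u\|_H^2+\mu(\|\cdot\|_H^2))$.
\item[$(\mathbf{H4})$] (Growth) $\|A(t,u,\mu)\|_{V^*}^{\alpha/(\alpha-1)}\le C([\mu]+\|u\|_V^\alpha)([\mu]+\|u\|_H^\beta)$ and $\|B(t,u,\mu)\|_{L_2}^2\le C(1+\|u\|_H^2+\mu(\|\cdot\|_H^2))$.
\end{enumerate}
The hypotheses of \cite[Theorem 3.1]{HHL} imply these with $\eta=0$.

Fix $p>2$ with $p\ge\theta\vee(\beta+2)$, and $\xi\in L^p(\Omega,\mathcal F_0;H)$. A \emph{solution} is a continuous adapted $H$-valued process in $L^\alpha([0,T]\times\Omega;V)$ that satisfies \eqref{spde} in $V^*$ and has $\sup_t\E\|X(t)\|_H^p<\infty$. Put $X^{(0)}\equiv\xi$, and let $X^{(n)}$ solve \eqref{spde} with the law frozen at $\cL_{X^{(n-1)}(t)}$; see Subsection \ref{ss:app}. For a family $\mathcal Y$ of processes we introduce the following condition.
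\begin{enumerate}
\item[$(\mathbf T)$] (Tails) There is $k\in L^1(0,T)$, $k\ge1$, such that $\E\eta(Y(t))\le k(t)$ a.e.\ for all $Y\in\mathcal Y$, and \eqref{logint} holds for
\[
G(r)=1\wedge\sup_{Y\in\mathcal Y}\E\int_0^T\big(\rho(Y(t))-rk(t)\big)_+dt .
\]
\end{enumerate}
Enlarging $k$ preserves $(\mathbf T)$. The requirement on $\eta$ is automatic for a single solution. It is also automatic for the iterates if $\eta(v)\le C(1+\|v\|_H^p)$. A sufficient condition for \eqref{logint} is
\begin{equation}\label{suff}
\sup_{Y\in\mathcal Y}\sup_{t\le T}\PP\big(\rho(Y(t))>r\big)\le e^{-cr/\log r}\qquad\text{for large }r .
\end{equation}

\begin{theorem}\label{th:spde}
Assume $(\mathbf{H1})$--$(\mathbf{H4})$.

(i) If $\{X^{(n)}\}_{n\ge1}$ satisfies $(\mathbf T)$, then \eqref{spde} has exactly one solution $X$, and $\sup_t\E\|X^{(n)}(t)-X(t)\|_H^2\to0$.

(ii) If one solution satisfies $(\mathbf T)$, then there is no other solution.

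In both cases the solution is unique in law, and
\begin{equation}\label{energy}
\E\sup_{t\le T}\|X(t)\|_H^p+\E\int_0^T\big(1+\|X(t)\|_H^{p-2}\big)\|X(t)\|_V^\alpha\,dt<\infty .
\end{equation}
\end{theorem}

The next theorem shows that \eqref{logint} cannot be weakened, for either conclusion.

\begin{theorem}\label{th:sharp}
Let $F\ge0$ be nondecreasing with $\int_1^\infty F(r)r^{-2}dr<\infty$. There are two equations satisfying $(\mathbf{H1})$--$(\mathbf{H4})$ with $B=0$ and $\eta=0$, and with initial values having all moments, such that $\E\int_0^T(\rho(X^{(n)}(t))-r)_+dt\le e^{-F(r)}$ for all $n$ and $r\ge1$, and

(i) the first, in $V=H=\R^2$, has two solutions with different laws, which obey the same tail bound;

(ii) the second, in $V=H=\R\times\ell^2$, has no solution on any interval $[0,T']$ with $0<T'\le T$.
\end{theorem}

\begin{remark}\label{rem:comp}
(i) The second example meets every hypothesis of the existence statement in \cite[Theorem 3.1]{HHL} except compactness. So compactness cannot simply be deleted there.

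(ii) The uniqueness condition $(\mathbf{H2}'')$ of \cite{HHL} is the case $\rho=\eta=0$, in which $(\mathbf T)$ is trivial. The case $\rho=0$ is a decoupled condition of the kind used in \cite{HLY}.

(iii) The other uniqueness condition $(\mathbf{H2}')$ of \cite{HHL} replaces $\W$ by a distance between laws on path space that sees the paths only until they leave a ball. Two laws starting at the same point outside the ball are at distance zero, while their marginals at a time $t>0$ are arbitrary. Apply $(\mathbf{H2}')$ to such laws and to constant paths $u=v+\varepsilon w$ and $v$, and let $\varepsilon\to0$. This shows that $A$ and $B$ do not depend on the law for $t>0$. In particular, that condition does not cover \eqref{NS} with $\kappa\ne0$.
\end{remark}

\subsection{Construction of approximating equations}\label{ss:app}
Call $\mu=(\mu(t))_{t\le T}$ a \emph{flow} if it is measurable and has bounded $p$-th moments. We use \cite[Theorem 5.1.3]{LR}: for coefficients independent of the law, $(\mathbf{H1})$--$(\mathbf{H4})$ and $\xi\in L^p$, $p\ge\beta+2$, give a unique solution, without compactness. Hence the equation with coefficients $A(t,\cdot,\mu(t))$, $B(t,\cdot,\mu(t))$ and initial value $\xi$ has a unique solution $X^\mu$.

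It\^o's formula, $(\mathbf{H3})$, $(\mathbf{H4})$ and the Burkholder--Davis--Gundy inequality give, with $C$ independent of $\mu$,
\begin{equation}\label{mom}
\E\sup_{s\le t}\|X^\mu\|_H^p+\E\int_0^t\big(1+\|X^\mu\|_H^{p-2}\big)\|X^\mu\|_V^\alpha ds\le C\Big(1+\E\|\xi\|_H^p+\int_0^t\mu(s)(\|\cdot\|_H^p)ds\Big).
\end{equation}
So the iterates are well defined, and by induction their $p$-th moments are bounded uniformly in $n$. Every solution is of the form $X^\mu$. It therefore satisfies \eqref{energy} and $\E\int_0^T\eta(X)dt<\infty$.

In the next lemma the index $i$ runs over $\mathbb N$ or $\mathbb N^2$, and all its components tend to infinity.

\begin{lemma}\label{stab}
Let $\mu_i,\nu_i$ be flows with uniformly bounded $p$-th moments, and put $X_i=X^{\mu_i}$, $Y_i=X^{\nu_i}$. Suppose that $\{Y_i\}$ satisfies $(\mathbf T)$, that $\E\eta(X_i(t))\le k(t)$ a.e., and that for all $t$
\[
\limsup_i\sup_{s\le t}\W(\mu_i(s),\nu_i(s))^2\le D(t):=\limsup_i\sup_{s\le t}\E\|X_i(s)-Y_i(s)\|_H^2 .
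\]
Then $D=0$.
\end{lemma}
\begin{proof}
Drop the index, write $Z=X-Y$, and let $C_1$ bound the terms $C[\mu]+C[\nu]$ in $(\mathbf{H2})$. Take $r\ge1$ and $s\le t$ with
\begin{equation}\label{short}
(r+C_1+2)\int_s^tk\le\tfrac18 .
\end{equation}
Put $\bar w=\sup_{[0,t]}\W(\mu,\nu)^2$ and
\[
\tau=t\wedge\inf\Big\{t'\ge s:\int_s^{t'}(\rho(Y)-rk)_+\ge\tfrac18\Big\}.
\]
Then $\int_s^\tau(\rho(Y)+C_1)\le\frac14$, and $\PP(\tau<t)\le8G(r)$ by Markov's inequality. Apply It\^o's formula to $\exp(-\int_s^{\cdot}(\rho(Y)+C_1))\|Z\|_H^2$. By $(\mathbf{H2})$, localization and Fatou's lemma,
\[
e^{-1/4}\,\E\|Z(\tau)\|_H^2\le\E\|Z(s)\|_H^2+\bar w\,\E\int_s^t\big(\eta(X)+\eta(Y)+C_1\big)\le\E\|Z(s)\|_H^2+\tfrac18\bar w .
\]
On $\{\tau<t\}$ we use H\"older's inequality and \eqref{mom}. As $e^{1/4}<4/3$, this yields
\[
\E\|Z(t)\|_H^2\le\tfrac43\E\|Z(s)\|_H^2+\tfrac13\bar w+CG(r)^{1-2/p}.
\]
The same bound holds at all times in $[s,t]$. Taking the supremum in time and the upper limit in $i$, we find that \eqref{short} implies
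\[
D(t)\le2D(s)+CG(r)^{1-2/p}.
\]

Let $F=-(1-2/p)\log_4G$. It is nondecreasing, and $\int_1^\infty F(r)r^{-2}dr=\infty$. For $r_n=\inf\{r\ge1:F(r)\ge n\}$ we get
\[
\sum_{n\ge1}\frac1{r_n}=\int_1^\infty\frac{\#\{n:r_n\le r\}}{r^2}\,dr\ge\int_1^\infty\frac{F(r)-1}{r^2}\,dr=\infty .
\]
Choose $r=2r_n$ and apply Lemma \ref{osgood} with $h_n=1/(8(2r_n+C_1+2))$.
\end{proof}

\subsection{Existence and pathwise uniqueness}
\begin{proof}[Proof of Theorem \ref{th:spde}]
(i) Apply Lemma \ref{stab} to the pairs $(X^{(n)},X^{(n')})$. Its hypothesis holds because the distance between the frozen laws is at most the $L^2$ distance between $X^{(n-1)}$ and $X^{(n'-1)}$. So $X^{(n)}(t)$ is Cauchy in $L^2(\Omega;H)$, uniformly in $t$. Its laws converge uniformly in $\W$ to some $\mu$, which is a flow by Fatou's lemma.

Enlarge $k$ and apply the lemma to $(X^\mu,X^{(n)})$. It follows that $X^{(n)}\to X^\mu$. Hence $\cL_{X^\mu(t)}=\mu(t)$, and $X^\mu$ is a solution. If $X'$ is any solution, the lemma applied to $(X',X^{(n)})$, again with a larger $k$, gives $X^{(n)}\to X'$. Thus $X'=X^\mu$.

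(ii) Apply the lemma to the constant sequence $(X',Y)$, where $Y$ satisfies $(\mathbf T)$ and $X'$ is any solution.

Uniqueness in law follows as in Section \ref{s2}, using the Yamada--Watanabe theorem of \cite{RSZ} for the frozen equation.
\end{proof}

\subsection{Failure of existence}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
We use the notation of Subsection \ref{ss:ex}. Equation \eqref{ex1} proves (i): by \eqref{exmon} we may take $\rho(z,y)=4|z|$, $\alpha=\theta=2$ and $\beta=0$, and the tail bound is \eqref{zeta}.

For (ii) put
\[
C_T=(1+T)e^T,\qquad c_n=h_np_{n+1}/2,\qquad d_n=4^{-n}p_n\,e^{-TC_T/c_n}.
\]
For $(Z,Y)\in\R\times\ell^2$ with initial value $(\zeta,0)$ consider
\[
\dot Z=0,\qquad \dot Y_n=Z(1-|Y|)_+Y_n+\mathbf 1_{\{t\ge t_n\}}\big(|\E Y_n|+d_n\big),\quad n\ge1 .
\]
The drift again has linear growth and satisfies \eqref{exmon}. So the hypotheses and the tail bound hold as before.

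Suppose that $Y$ is a solution on $[0,T']$, and let $m=\E Y$. Once $m$ is known, $Y$ is a deterministic function of $\zeta$. By Lemma \ref{amp}, $Y$ and $m$ are nonnegative and nondecreasing, and $|Y(t)|\le1+\int_0^t(|m|+1)$. Gronwall's lemma gives $|Y|\le C_T$, and so $m$ is continuous. Since $Y_n=0$ on $[0,t_n]$, the forcing term dominates $m(t)$. Since $d_n>0$, we have $m(\tau)\ne0$ for every $\tau>0$.

Fix $j$ with $t_j<T'$ and a small $\tau>0$. Choose $J>j$ with $|m(\tau)|\ge p_J/2$. By Lemma \ref{amp} on $\{\zeta=2^i\}$, the inequality $|m(s)|\ge p_{i+1}/2$ implies $|m(s+h_i)|\ge p_i/2$. Using this for $i=J-1,\dots,j$ gives $|m(\tau+t_j)|\ge p_j/2$. Letting $\tau\to0$, we obtain
\begin{equation}\label{low}
|m(t_j)|\ge p_j/2\qquad\text{whenever }t_j<T'.
\end{equation}

For $n>j$, \eqref{voc} and \eqref{low} give $|Y(t_n)|\ge h_n|m(t_{n+1})|\ge c_n$ almost surely. By \eqref{voc} again, for $t_n\le s\le t$,
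\[
\exp\int_s^t\zeta(1-|Y|)_+\le\frac{|Y(t)|}{|Y(s)|}\le\frac{C_T}{c_n}.
\]
Therefore $m_n(t)\le(C_T/c_n)\int_{t_n}^t(m_n+d_n)$, and Gronwall's lemma gives $m_n\le4^{-n}p_n$. The coordinates $n\le j$ vanish at time $t_j$. Hence $|m(t_j)|\le\sum_{n>j}4^{-n}p_n<p_j/2$, which contradicts \eqref{low}.
\end{proof}

\section{Application to McKean--Vlasov Navier--Stokes equations}\label{s4}
Let $\mathbb T^2=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$ and normalized Lebesgue measure. Let $H$ be the space of divergence-free $L^2$ fields of mean zero, and let $V=H\cap H^1$.

\subsection{Main results}
\begin{theorem}\label{th:ns}
(i) Let $\kappa\in\R$ and $B\in L_2(U,H\cap H^3)$. If $\xi\in V$ a.s.\ and $\E\int_{\mathbb T^2}e^{\delta|\curl\xi|}<\infty$ for some $\delta>0$, then \eqref{NS} has a unique solution (with $p=4$) on every interval $[0,T]$.

(ii) Let $\kappa>0$ and $B=0$. There are $T>0$ and a smooth random field $\xi\in H$, with $\E\exp(\|\xi\|_{H^s}^\gamma)<\infty$ for all $s\ge0$ and $0<\gamma<1$, such that \eqref{NS} has infinitely many solutions on $[0,T]$. They have different laws, and bounded moments of every order in $V$.
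\end{theorem}

\begin{remark}
In (ii) the drag has the dissipative sign. We do not prove non-uniqueness for $\kappa<0$, which is the sign written in \cite[Remark 6.2]{HHL}, or for $B\ne0$.
\end{remark}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{th:ns}(i)]
Conditions $(\mathbf{H1})$, $(\mathbf{H3})$ and $(\mathbf{H4})$ hold with $\alpha=\beta=\theta=2$ by the usual estimates. As in \cite{Yu}, we use $\|\nabla v\|_{L^q}\le Cq\|\curl v\|_{L^q}$ for $q\ge2$. With $q'=q/(q-1)$ and $z=u-v$, Ladyzhenskaya's inequality and interpolation give
\[
2\int|\nabla v||z|^2\le Cq\|\curl v\|_{L^q}\|z\|_H^{2/q'}\|\nabla z\|_{L^2}^{2/q}\le\big(Cq\|\curl v\|_{L^q}\big)^{q'}\|z\|_H^2+\|\nabla z\|_{L^2}^2 .
\]
So $(\mathbf{H2})$ holds with $\eta=0$ and
\[
\rho(v)=\inf_{q\in\mathbb N,\ q\ge2}\big(Cq\|\curl v\|_{L^q}\big)^{q'}\le C\|v\|_V^2 .
\]

Let $\omega_n=\curl X^{(n)}$ and, for even $q$, let $y_n=(\E\|\omega_n\|_{L^q}^q)^{2/q}$. In It\^o's formula for $\|\omega_n\|_{L^q}^q$ the transport term vanishes and the viscous term is nonpositive. For an orthonormal basis $(e_i)$ of $U$ we have $b^2:=\sum_i\|\curl Be_i\|_\infty^2<\infty$. H\"older's inequality then gives
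\[
y_n(t)\le y_0+\int_0^t\big(3|\kappa|y_n+|\kappa|y_{n-1}+qb^2\big)ds .
\]
This computation is made for smooth data, forcing and noise. The resulting Gronwall bound passes to the general frozen equation by approximation and Fatou's lemma. The assumption on $\xi$ gives $y_0\le Cq^2$. By induction, $y_n(t)\le Cq^2$ uniformly in $n$ and $t\le T$.

For large $r$ take $q=\lceil\log r\rceil$, so that $r^{1/q'}\ge r/e$. Then $\rho(X^{(n)}(t))>r$ implies $\|\omega_n(t)\|_{L^{q_1}}\ge cr/\log r$ for every $q_1\ge q$. Chebyshev's inequality, with $q_1$ an even integer close to a small multiple of $r/\log r$, gives \eqref{suff}. Theorem \ref{th:spde}(i) applies.
\end{proof}

\begin{remark}
For $B=0$ the same $\rho$ works on $\R^2$, where the embedding is not compact. Put $Q(v)=\|\curl v\|_{L^2}+\|\curl v\|_{L^\infty}$. The enstrophy estimate and the maximum principle give $Q(X^{(n)})\le C(Q(\xi)+\E Q(\xi))$, and $\rho\le CQ\log(e+Q)$. So \eqref{NS} is well posed on $\R^2$ if $\xi\in L^4(\Omega;H)$ and $\E e^{\delta Q(\xi)}<\infty$.
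\end{remark}

\subsection{Construction of the initial value}
From now on $\kappa>0$, $B=0$, and $N,n$ denote odd integers. Put $R_1=1$ and, for $N\ge3$,
\[
\tau_N=\frac{\log N}{N^2},\qquad R_N=R_{N-2}\,e^{(4N-4)\tau_N},\qquad r_N(t)=R_Ne^{-(N^2+\kappa)t},\qquad\epsilon_N=\frac4{N^2}.
\]
Then $R_N/R_{N-2}\to1$ and $\log R_N\sim(\log N)^2$. Fix an odd $N_0$, large in terms of $\kappa$, and let $T=\tau_{N_0}$. Only indices $N,n\ge N_0$ are used below. The intervals $I_n=(\tau_{n+2},\tau_n]$ partition $(0,T]$. Define
\[
\bar r=r_n\ \text{ and }\ m=\epsilon_nr_n\ \text{ on }I_n,\qquad \Lambda(t)=\int_t^T\bar r,\qquad M(t)=\int_t^Tm .
\]

\begin{lemma}\label{par}
For $N_0$ large the following hold.

(a) $r_N\le\bar r$ on $(0,T]$, and $r_N\le\bar r-4m$ on $I_n$ if $|N-n|\ge4$.

(b) $t^2m(t)\ge10(1+\kappa)$ on $(0,T]$, and $t^{-a}e^{-cM(t)}\to0$ as $t\to0$ for all $a,c>0$.

(c) For $t\in I_n$ and $n\to\infty$, $\ \max_{N\le n}\int_{I_N}m+\sum_{N\le n}R_NN^{-7}=o(M(t))$.
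\end{lemma}
\begin{proof}
We have $r_N/r_{N-2}=\exp((4N-4)(\tau_N-t))$ and $|I_n|\sim4n^{-3}\log n$. So for $t\in I_n$ the sequence $r_N(t)$ increases up to $N=n$ and decreases afterwards. Moreover,
\[
r_{n+4}/r_{n+2}\le e^{-(4n+12)|I_{n+2}|},\qquad r_{n-4}/r_{n-2}\le e^{-(4n-12)|I_{n-2}|}.
\]
Both bounds are below $1-4\epsilon_n$ for large $n$, which proves (a).

On $I_n$ we have $n^2t=\log n+o(1)$. Hence $m\asymp R_nn^{-3}$ there, and $\int_{I_n}m\asymp R_nn^{-6}\log n$. The last expression is eventually increasing and grows faster than any power of $n$, and its consecutive ratios tend to $1$. This gives (b) and (c).
\end{proof}

Let $p_N=\exp(-R_NN^{-7})$ for $N>N_0$, and $p_{N_0}=1-\sum_{N>N_0}p_N\ge\frac12$. Let $\mathbf N$ have law $(p_N)$, and let $\Theta$ be independent of $\mathbf N$ and uniform on $[0,2\pi)$. Define
\[
u_N(t,y)=2^{-1/2}r_N(t)\sin Ny,\qquad \xi(x,y)=\big(u_{\mathbf N}(0,y+\Theta),0\big).
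\]
Since $\|\xi\|_{H^s}\le C_sR_{\mathbf N}\mathbf N^s$ and $R_N$ grows faster than any power of $N$, the field $\xi$ has the moments claimed in Theorem \ref{th:ns}(ii). The shear flow $(u_{\mathbf N}(t,y+\Theta),0)$ has expectation zero and solves \eqref{NS}.

Let $\cK=\nabla^\perp\Delta^{-1}$ be the Biot--Savart operator, let $\overline\omega$ denote the average of $\omega$ in $y$, and put
\[
\mathcal A_N\omega=u_N\,\partial_x(1+N^2\Delta^{-1})\omega-\Delta\omega+\kappa\omega .
\]
Suppose that real functions $\omega^N$ of mean zero solve
\begin{equation}\label{sys}
\partial_t\omega^N+\mathcal A_N\omega^N=\kappa\sum_np_n\overline{\omega^n}-\dv(\omega^N\cK\omega^N),\qquad\omega^N(0)=0,
\end{equation}
and are uniformly bounded in $L^2$. Averaging over $\Theta$ is averaging in $y$. So the field
\begin{equation}\label{field}
X(t,x,y)=\big((u_{\mathbf N},0)+\cK\omega^{\mathbf N}\big)(t,x,y+\Theta)
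\end{equation}
has $\curl\E X=\sum_np_n\overline{\omega^n}$, and \eqref{sys} is the vorticity form of \eqref{NS} for $X$. It remains to find nonzero solutions of \eqref{sys}.

\subsection{A priori estimates}
At level $N$ we work with functions $\omega=\sum_{l,j\in\mathbb Z}\omega_{l,j}e^{i(2lx+jNy)}$. For $l\ne0$ put $\beta_{l,j}=1-N^2/(4l^2+j^2N^2)$. Because $N$ is odd, $N^{-2}\le|\beta_{l,j}|\le N^2$. For $0<t\le T$ define
\[
\Sigma(t)=\Lambda(t)-\tfrac72M(t)\ge0,\qquad \|\omega\|_t^2=\sum_{l,j}e^{2|l|\Sigma(t)}|\omega_{l,j}|^2 .
\]
Define $\|\omega\|_*$ in the same way, with an additional factor $N^2|\beta_{l,j}|$ in the sum when $l\ne0$ and $t\le1/N$. This factor is at least $1$, so its removal at $t=1/N$ decreases the norm. Also
\begin{equation}\label{equiv}
\|\omega\|_t\le\|\omega\|_*\le t^{-2}\|\omega\|_t .
\end{equation}
Let $S_N(t,s)$ be the propagator of $\partial_t+\mathcal A_N$.

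\begin{lemma}\label{lin}
For $N_0$ large and $0<s\le t\le T$ the following hold.

(a) If $\partial_tv+\mathcal A_Nv=f+\dv\mathbf g$ and only finitely many $l$ occur, then, in the sense of distributions,
\[
\tfrac{d}{dt}\|v\|_*^2+\|\nabla v\|_*^2\le7m\|v\|_*^2+2\|f\|_*\|v\|_*+\|\mathbf g\|_*^2 .
\]

(b) $\|S_N(t,s)\cos2x\|_{L^2}\le s^{-2}\exp\int_s^tr_N$.

(c) $\overline{S_N(t,s)\cos2x}=e^{-(4+\kappa)(t-s)}\Gamma_N(t,s)\cos2x$, where $\Gamma_N$ is nondecreasing in $t$, $\Gamma_N(s,s)=1$, and
\[
\Gamma_N(t,s)\ge\tfrac14\exp\Big((1-1.4\,\epsilon_N)\int_s^tr_N-N^2(t-s)\Big).
\]
\end{lemma}
\begin{proof}
The homogeneous equation preserves $l$, and has no transport term for $l=0$. For $l\ne0$ it reads
\[
\dot\omega_{l,j}=\frac{lr_N}{\sqrt2}\big(\beta_{l,j+1}\omega_{l,j+1}-\beta_{l,j-1}\omega_{l,j-1}\big)-(4l^2+j^2N^2+\kappa)\omega_{l,j}.
\]
The transport part conserves $\sum_j\beta_{l,j}|\omega_{l,j}|^2$. All $\beta_{l,j}$ are positive, except $\beta_{l,0}$ when $2|l|<N$. Put
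\[
z_j=|\beta_{l,j}|^{1/2}\omega_{l,j},\qquad \zeta_1=\frac{z_1-z_{-1}}{\sqrt2},\qquad b_l=\Big(\frac{(1-l^2\epsilon_N)_+}{1+l^2\epsilon_N}\Big)^{1/2}.
\]
If $2|l|<N$, then $-\beta_{l,0}\beta_{l,1}=b_l^2$, and the transport part of $\dot z_0$ is $lb_lr_N\zeta_1$. So for every $l\neq0$ the transport contributes
\[
2lb_lr_N\operatorname{Re}(z_0\bar\zeta_1)\le|l|b_lr_N|z|^2
\]
to $\frac12\frac d{dt}|z|^2$. For $t>1/N$ we use the unweighted $\ell^2$ norm instead. In that norm the transport operator is bounded by $\sqrt2|l|N^2R_Ne^{-N}\le|l|$, which is less than the damping. Together with \eqref{equiv}, these two bounds for $l=\pm1$ give (b).

For $|l|\ge2$ we have $b_l\le b_2=1-4\epsilon_N+O(\epsilon_N^2)$. On $I_n$, use this if $|N-n|\le2$, and Lemma \ref{par}(a) otherwise. In both cases
\[
\max(b_lr_N,1)\le\bar r-\tfrac72m=-\dot\Sigma .
\]
The decrease of the weight therefore cancels the growth of all modes $|l|\ge2$. For $|l|=1$ the excess rate is at most $\frac72m$. Young's inequality for the term $\dv\mathbf g$ now gives (a).

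For (c) take $l=1$ and $z_j(s)=\mathbf 1_{\{j=0\}}$, and multiply $z$ by $e^{(4+\kappa)(t-s)}$. Then $z$ is real and $\Gamma_N=z_0$. With $\zeta_2=(z_2+z_{-2})/\sqrt2$,
\[
\dot z_0=a\zeta_1,\qquad\dot\zeta_1=az_0+c\,\zeta_2-N^2\zeta_1,\qquad a=b_1r_N,\quad c=r_N\sqrt{\beta_{1,1}\beta_{1,2}/2}.
\]
The remaining damping acts only on $j\ne0$, so $z_0^2-\sum_{j\ne0}z_j^2$ is nondecreasing. Hence $z_0\ge1$ and $\zeta_1^2+\zeta_2^2\le z_0^2$. Since $c\le a$, it follows that $\zeta_1\ge0$, and so $z_0$ is nondecreasing.

Put $\vartheta=\zeta_1/z_0\in[0,1]$ and $P=(z_0+\zeta_1)^2/z_0\le4z_0$. Then $P(s)=1$ and
\[
\frac{\dot P}{P}\ge a+a(1-\vartheta)-2c\sqrt{1-\vartheta}-N^2\ge a-\frac{c^2}{a}-N^2 .
\]
Finally, $b_1=1-\epsilon_N+O(\epsilon_N^2)$ and $\beta_{1,1}\beta_{1,2}=\frac34\epsilon_N+O(\epsilon_N^2)$. So
\[
a-c^2/a=r_N\big(1-\tfrac{11}8\epsilon_N+O(\epsilon_N^2)\big)\ge(1-1.4\,\epsilon_N)r_N .\qedhere
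\]
\end{proof}

We now fix $N_0$. Constants may depend on it, but not on $N$.

\begin{proposition}\label{linsol}
There are real functions $w^N$, containing only the modes $l=\pm1$, such that
\[
\partial_tw^N+\mathcal A_Nw^N=\kappa\sum_np_n\overline{w^n},\qquad w^N(0)=0,
\]
with $\sum_np_n\overline{w^n}(T)=e^{-(4+\kappa)T}\cos2x$ and $\sup_N\|w^N(t)\|_t\le Ce^{-2M(t)}$.
\end{proposition}
\begin{proof}
Let $\Gamma=\sum_Np_N\Gamma_N$. This kernel is at least $1$ and nondecreasing in $t$. For $s_0>0$ it is bounded on $s_0\le s\le t\le T$, by Lemmas \ref{lin}(b) and \ref{par}(a). So the Volterra equation
\begin{equation}\label{volt}
h(t)=h(s_0)\Gamma(t,s_0)+\kappa\int_{s_0}^t\Gamma(t,s)h(s)\,ds
\end{equation}
has a positive nondecreasing solution with $h(T)=1$. We estimate it uniformly in $s_0$.

Let $s_0\le s\le t$ with $s,t\in\overline{I_n}$. If $t-s\ge1/R_n$, keep in \eqref{volt} only the level $n$ and the integral over $[s,s+1/R_n]$. Apply Lemma \ref{lin}(c), noting that $r_n\le R_n$ and $n^2|I_n|\le1$. If $t-s<1/R_n$, use $h(t)\ge h(s)$. In both cases
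\[
h(t)\ge c\,p_nR_n^{-1}\exp\Big(\int_s^t(\bar r-1.4\,m)\Big)h(s).
\]
Multiply these inequalities over the intervals between $s$ and $T$. Since $\log(R_n/(cp_n))=O(R_nn^{-7})$, Lemma \ref{par}(c) gives
\[
h(s)\le C\exp\big(-\Lambda(s)+1.41M(s)\big).
\]
By Lemma \ref{par}(a), $r_N\le\bar r-4m$ outside $I_{N-2}\cup I_N\cup I_{N+2}$. So Lemma \ref{par}(c) also gives, uniformly in $N$,
\[
\int_s^tr_N\le\Lambda(s)-\Lambda(t)-4\big(M(s)-M(t)\big)+0.04M(s)+C .
\]
As $M(s)\ge M(t)$, the last two estimates imply
\begin{equation}\label{dom}
s^{-2}e^{\int_s^tr_N}h(s)\le Ce^{-\Lambda(t)+1.5M(t)}\,s^{-2}e^{-0.05M(s)} .
\end{equation}

By Helly's theorem, $h$ converges pointwise on $(0,T]$ along a sequence $s_0\to0$. By \eqref{dom} and Lemmas \ref{lin}(b) and \ref{par}(b), the first term on the right of \eqref{volt} tends to zero, and dominated convergence applies to the second. The limit satisfies $h(T)=1$, the bound \eqref{dom}, and $h(t)=\kappa\int_0^t\Gamma(t,s)h(s)ds$. Set
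\[
w^N(t)=\kappa\int_0^te^{-(4+\kappa)s}h(s)\,S_N(t,s)\cos2x\,ds .
\]
Then $\sum_np_n\overline{w^n}(t)=e^{-(4+\kappa)t}h(t)\cos2x$, so the equation holds. By \eqref{dom}, $\|w^N(t)\|_{L^2}\le Ce^{-\Lambda(t)+1.5M(t)}$. Multiplying by $e^{\Sigma(t)}$ gives the stated bound.
\end{proof}

\subsection{Proof of non-uniqueness}
\begin{proof}[Proof of Theorem \ref{th:ns}(ii)]
We look for a solution of \eqref{sys} of the form $\omega^N=\delta w^N+v^N$ with $\delta>0$ small. Let $\mathbb X$ be the Banach space of families $v=(v^N)$, where $v^N\in C([0,T];L^2)$ is a real function of level $N$ and mean zero, with finite norm
\[
\|v\|_{\mathbb X}^2=\sup_N\Big\{\sup_{0<t\le T}e^{7.5M}\|v^N\|_t^2+\int_0^Te^{7.5M}\big(m\|v^N\|_t^2+\|\nabla v^N\|_t^2\big)dt\Big\}.
\]
Suppose that $\partial_tv^N+\mathcal A_Nv^N=f+\dv\mathbf g^N$ and $v^N(0)=0$. Multiply Lemma \ref{lin}(a) by $e^{7.5M}$, whose derivative is $-7.5\,me^{7.5M}$, and use $2\|f\|_*\|v\|_*\le\frac m4\|v\|_*^2+\frac4m\|f\|_*^2$. With \eqref{equiv} this gives
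\begin{equation}\label{maxreg}
\|v\|_{\mathbb X}^2\le20\sup_N\int_0^Tt^{-4}e^{7.5M}\big(m^{-1}\|f\|_t^2+\|\mathbf g^N\|_t^2\big)dt .
\end{equation}
This is proved first for data that vanish near $t=0$ and contain finitely many $l$. It extends to all data with finite right-hand side by approximation.

For $v\in\mathbb X$ let $\mathcal Tv$ solve this linear problem with
\[
f=\kappa\sum_np_n\overline{v^n},\qquad\mathbf g^N=-(\delta w^N+v^N)\,\cK(\delta w^N+v^N).
\]
The function $f$ depends only on $x$, so it belongs to every level. By Minkowski's inequality and Lemma \ref{par}(b), its contribution to $\|\mathcal Tv\|_{\mathbb X}$ is at most
\[
\sqrt{20}\,\kappa\sup_t\big(t^2m(t)\big)^{-1}\|v\|_{\mathbb X}\le\tfrac12\|v\|_{\mathbb X}.
\]

Since $\Sigma\ge0$, Young's convolution inequality gives
\[
\|\omega'\,\cK\omega\|_t\le\|\omega'\|_t\sum_{l,j}e^{|l|\Sigma}|(\cK\omega)_{l,j}| .
\]
By the Cauchy--Schwarz inequality the sum is at most $C\|\nabla\omega\|_t$. It is at most $C\|\omega\|_t$ if $\omega$ contains only the modes $l=\pm1$. Proposition \ref{linsol} therefore gives
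\[
\|\mathbf g^N\|_t\le C(\delta+\|v\|_{\mathbb X})\,e^{-2M}\big(\delta e^{-2M}+\|\nabla v^N\|_t\big).
\]
Insert this in \eqref{maxreg}. The functions $t^{-4}e^{-0.5M}$ and $t^{-4}e^{-4M}$ are bounded by Lemma \ref{par}(b). Treating differences in the same way, we obtain
\begin{gather*}
\|\mathcal Tv\|_{\mathbb X}\le\tfrac12\|v\|_{\mathbb X}+C(\delta+\|v\|_{\mathbb X})^2,\\
\|\mathcal Tv-\mathcal Tv'\|_{\mathbb X}\le\big(\tfrac12+C(\delta+\|v\|_{\mathbb X}+\|v'\|_{\mathbb X})\big)\|v-v'\|_{\mathbb X}.
\end{gather*}
For small $\delta$, the map $\mathcal T$ is thus a contraction of the ball of radius $\delta^{3/2}$. Its fixed point gives a solution of \eqref{sys} that is bounded in $L^2$ uniformly in $N$ and $t$.

The field \eqref{field} then solves \eqref{NS}. It satisfies $\|X(t)\|_V\le C\mathbf NR_{\mathbf N}$, so it has bounded moments of every order. Moreover,
\[
\curl\E X(T)=\delta e^{-(4+\kappa)T}\cos2x+O(\delta^{3/2})\quad\text{in }L^2 .
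\]
These means are nonzero for small $\delta$ and tend to zero with $\delta$. Hence infinitely many of them are distinct.
\end{proof}

\appendix
\section{An Osgood-type lemma}
\begin{lemma}\label{osgood}
Let $D:[0,T]\to[0,\infty)$ satisfy $D(0)=0$, let $0\le k\in L^1(0,T)$, and let $h_n>0$ with $\sum_nh_n=\infty$. Suppose that $D(t)\le2D(s)+C4^{-n}$ for all $n\geq1$ and all $s\le t$ with $\int_s^tk\le h_n$. Then $D=0$.
\end{lemma}
\begin{proof}
Fix $t$ and $n_0$, and choose $n_1$ with $\sum_{n_0<n\le n_1}h_n\ge\int_0^tk$. Cut $[0,t]$ into consecutive, possibly degenerate, intervals labelled $n_1,n_1-1,\dots,n_0+1$, such that the integral of $k$ over the interval labelled $n$ is at most $h_n$. If $D\le C4^{-n}$ at the left end of that interval, then $D\le3C4^{-n}\le C4^{-(n-1)}$ at its right end. By induction $D(t)\le C4^{-n_0}$, and $n_0$ is arbitrary.
\end{proof}

\end{document}
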